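\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsfonts, amsthm, amsmath, amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\H{\mathrm{H}}
\def\lcm{\mathrm{lcm}}
\def\eps{\varepsilon}

\begin{document}

\title{Rectangular Heffter arrays: a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider integers $m,n,s,k$ with $3\leq s\leq n$, $3\leq k\leq m$ and $ms=nk$, and write $d=\gcd(s,k)$.
Morini and Pellegrini obtained an integer Heffter array $\H(m,n;s,k)$ in four families of cases, by combining a
reduction theorem with constructions from several earlier papers.
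We give a short, self-contained proof of their result.
The square arrays with three and with five diagonals, which are the core of the case $d$ odd, are both read off from one zigzag sequence.
The case $d\equiv 2\pmod 4$ follows from three small blocks and K\"onig's edge colouring theorem.
The same argument covers the case $5\leq d\equiv 1\pmod 4$, $nk\equiv 0\pmod 4$, which they left open.
Thus an integer $\H(m,n;s,k)$ exists whenever $d\geq 2$ and $nk\equiv 0,3\pmod 4$.
\end{abstract}

\maketitle

\section{Introduction}

The following partially filled arrays were defined by Archdeacon \cite{A}, as a tool for embedding complete graphs in surfaces.
A general account of the subject can be found in \cite{PD}.

\begin{defi}
An \emph{integer Heffter array} $\H(m,n;s,k)$ is a partially filled $m\times n$ array of integers in which
\begin{itemize}
\item[(a)] there are $s$ entries in every row and $k$ entries in every column;
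\item[(b)] the absolute values of the entries are $1,2,\ldots,nk$, each taken once;
\item[(c)] all row sums and all column sums are $0$.
\end{itemize}
\end{defi}

All Heffter arrays in this paper are integer ones, and $\H(n;k)$ stands for $\H(n,n;k,k)$.
The parameters of an $\H(m,n;s,k)$ must satisfy
$$3\leq s\leq n,\qquad 3\leq k\leq m,\qquad ms=nk,\qquad nk\equiv 0,3\pmod 4,$$
the last condition saying that $1+2+\cdots+nk$ is even. We call such a quadruple $(m,n,s,k)$ \emph{admissible}.
Admissibility is known to be sufficient for square arrays \cite{ADDY,DW} and for arrays without empty cells \cite{ABD},
and it is expected to be sufficient in general.

\begin{conj}\cite[Conjecture 6.3]{A}\label{conj}
Every admissible quadruple is the parameter set of an $\H(m,n;s,k)$.
\end{conj}

Put $d=\gcd(s,k)$. The main theorem of Morini and Pellegrini \cite[Theorem 1.4]{MP3} establishes the conjecture when
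\begin{itemize}
\item[(1)] $d\equiv 0\pmod 4$;
\item[(2)] $5\leq d\equiv 1\pmod 4$ and $nk\equiv 3\pmod 4$;
\item[(3)] $d\equiv 2\pmod 4$ and $nk\equiv 0\pmod 4$;
\item[(4)] $d\equiv 3\pmod 4$ and $nk\equiv 0,3\pmod 4$.
\end{itemize}
For odd $d$ they reduce the problem to square arrays filled along $d$ consecutive diagonals.
The reduction is brief, and most of the work lies in the arrays it is applied to.
Case (4) rests on two families of current graphs due to Youngs, tabulated in \cite{ADDY}.
Case (2) rests on an array of Dinitz and Wanless \cite{DW} (see also \cite{CMPP}),
assembled from fourteen arithmetic progressions and a list of exceptional cells.
Cases (1) and (3) come from the block constructions of \cite{MP}.
Our purpose is to replace all of this by a short direct argument, which proves slightly more.

\begin{thm}\label{main}
If $(m,n,s,k)$ is admissible and $\gcd(s,k)\geq 2$, then an $\H(m,n;s,k)$ exists.
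\end{thm}

Besides (1)--(4), this statement contains the case $5\leq d\equiv 1\pmod 4$, $nk\equiv 0\pmod 4$, left open in \cite{MP3}.
Pellegrini and Traetta \cite{PT} later settled part of that case, and listed a diagonal $\H(a;5)$ with $a\equiv 0\pmod 4$
among the arrays still needed for Conjecture \ref{conj}.
Proposition \ref{three-five} supplies this array; we know of no earlier construction of it.
We have nothing to add when $d=1$.

Section \ref{sec:red} recalls the reduction of \cite{MP3}, with its proof.
The two simplifications come afterwards.
In Section \ref{sec:diag} we label three or five diagonals in such a way that row $x$ and column $x$ automatically have the same sum.
The two extra diagonals cancel one term of this sum and contribute another, so that a single sequence serves in both cases.
In Section \ref{sec:even} we let an edge colouring decide where the entries go, so that only a few column sums have to be checked.
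The small blocks that we use are borrowed from \cite{ADDY,MP}, and are credited where they appear.
The only result used without proof is the following classical one.

\begin{thm}[K\"onig \cite{K}]\label{konig}
If every vertex of a finite bipartite multigraph has degree at most $\Delta$, then its edges can be coloured with $\Delta$ colours
so that edges with a common endpoint receive different colours.
\end{thm}

\section{Notation}

We write $[a,b]$ for the set of integers $x$ with $a\leq x\leq b$.
The rows and columns of an $m\times n$ array are numbered from $0$, and their indices are regarded as elements of $\Z_m$ and $\Z_n$.
The entry of $A$ in the cell $(x,y)$ is $A(x,y)$, and the \emph{support} of $A$ is the list of the absolute values of its entries.

In an $a\times a$ array, the \emph{diagonal} $D_t$ consists of the cells $(x,x+t)$, $x\in\Z_a$.
An $\H(a;d)$ is \emph{diagonal} if its filled cells form $d$ consecutive diagonals.
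A cyclic permutation of the columns moves these to any other $d$ consecutive diagonals.

\begin{defi}
An array of nonzero integers is \emph{shiftable} if, in each row and in each column, exactly half of the entries are positive.
\end{defi}

For a shiftable array $A$ and an integer $x\geq 0$, the array $A\pm x$ is obtained by increasing the absolute value of each entry by $x$
and keeping its sign. It is again shiftable, and none of its row or column sums differs from that of $A$.

\section{The reduction to diagonal arrays}\label{sec:red}

Both the next statement and the map used to prove it are due to Morini and Pellegrini \cite[Theorem 3.3]{MP3}.

\begin{prop}\label{fold}
Let $(m,n,s,k)$ be admissible, $d=\gcd(s,k)$ and $a=nk/d$. Then $a\geq d$, and a diagonal $\H(a;d)$ yields an $\H(m,n;s,k)$.
\end{prop}

\begin{proof}
We have $a=m(s/d)=n(k/d)$, where $s/d$ and $k/d$ are coprime. Hence $a=\lcm(m,n)$, and $c=\gcd(m,n)$ equals $mn/a=nd/s$.
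As $n\geq s$, we get $a\geq c\geq d$.

Take an $\H(a;d)$ filled along $D_0,\ldots,D_{d-1}$, and move the entry of each cell $(x,x+t)$ to the cell
$(x \bmod m,\ (x+t)\bmod n)$ of an empty $m\times n$ array.
No two entries collide. Indeed, the new cell determines $t$ modulo $c$, and so determines $t\in[0,d-1]$;
it then determines $x$ modulo $m$ and modulo $n$, and so modulo $a$.
Each new row is the union of $a/m=s/d$ old rows, and each new column is the union of $a/n=k/d$ old columns.
Thus the new rows have $s$ entries, the new columns have $k$ entries, and all their sums are $0$. The support is still $[1,nk]$.
\end{proof}

\section{Direct constructions of diagonal arrays}\label{sec:diag}

We start from the familiar zigzag that labels a path gracefully \cite{R}, and close it into a cycle by one change of sign.

\begin{lem}\label{zigzag}
Let $\eps\in\{1,-1\}$, and let $a\geq 3$ satisfy $a\equiv 0$ or $a\equiv\eps\pmod 4$.
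There are numbers $g_x$, $x\in\Z_a$, such that, up to order,
\begin{itemize}
\item[(a)] the values $|g_x|$ are $\frac12,\frac32,\ldots,a-\frac12$;
\item[(b)] the values $|g_x+\eps g_{x-1}|$ are $1,2,\ldots,a$.
\end{itemize}
\end{lem}

\begin{proof}
List the numbers in (a) in the order
$$(z_0,z_1,\ldots,z_{a-1})=\left(\tfrac12,\ a-\tfrac12,\ \tfrac32,\ a-\tfrac32,\ \ldots,\ \lfloor a/2\rfloor+\tfrac12\right).$$
For $x\in[1,a-1]$ we have $|z_x-z_{x-1}|=a-x$, and also $z_x+z_{x-1}=a$ if $x$ is odd.
Take the odd number $p=2\lceil a/4\rceil-1\in[1,a-1]$, and set
$$g_x=(-\eps)^x z_x\quad\text{for } 0\leq x<p,\qquad\qquad g_x=-(-\eps)^x z_x\quad\text{for } p\leq x<a.$$
Then (a) holds. For $x\in[1,a-1]$ the value $|g_x+\eps g_{x-1}|$ is $|z_x-z_{x-1}|=a-x$, except at $x=p$, where it is $z_p+z_{p-1}=a$.
So $a-p$ is the only element of $[1,a]$ still missing, and it occurs at $x=0$:
$$|g_0+\eps g_{a-1}|=|z_0+(-\eps)^a z_{a-1}|=
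\left\{\begin{array}{ll}
\lfloor a/2\rfloor+1=a-p & \text{if } a\equiv 0,3\pmod 4,\\[2pt]
\lfloor a/2\rfloor=a-p & \text{if } a\equiv 1\pmod 4.
\end{array}\right.$$
This proves (b).
\end{proof}

In the arrays $\H(a;3)$ that \cite{ADDY} derives from Youngs' current graphs, the absolute values in the cells $(x,x+1)$ and $(x+1,x)$
always add up to $4a+1$. We build this symmetry in from the start, and use it a second time for five diagonals.

\begin{prop}\label{three-five}
Let $d\in\{3,5\}$ and $a\geq d$. If $ad\equiv 0,3\pmod 4$, then a diagonal $\H(a;d)$ exists.
\end{prop}

\begin{proof}
Put $\eps=1$ if $d=3$, and $\eps=-1$ if $d=5$. The hypothesis says that $a\equiv 0$ or $a\equiv\eps\pmod 4$,
so Lemma \ref{zigzag} provides a sequence $(g_x)$. Let $u=2a+\frac12$ and $v=4a+\frac12$. For every $x\in\Z_a$ set
$$\begin{array}{lll}
A(x,x+1)=g_x+u,\qquad & A(x+1,x)=g_x-u, & \\[2pt]
A(x,x+2)=-g_x+v,\qquad & A(x+2,x)=-g_x-v, & \qquad\text{(second line only if $d=5$).}
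\end{array}$$
The absolute values in the first line are the numbers $u+|g_x|$ and $u-|g_x|$, which cover $[a+1,3a]$ once by Lemma \ref{zigzag}(a).
In the same way, those in the second line cover $[3a+1,5a]$ once.

The constants $u$ and $v$ cancel in each row and in each column. Therefore row $x$ and column $x$ have the same sum, namely
$$\sigma_x=\left\{\begin{array}{ll}
g_x+g_{x-1} & \text{if } d=3,\\[2pt]
(g_x+g_{x-1})-(g_x+g_{x-2})=g_{x-1}-g_{x-2} & \text{if } d=5.
\end{array}\right.$$
Setting $A(x,x)=-\sigma_x$ makes all sums zero. By Lemma \ref{zigzag}(b), these last entries have support $[1,a]$.
\end{proof}

\begin{ex}
For $a=8$ and $d=5$ we have $p=3$ and $(2g_0,\ldots,2g_7)=(1,15,3,-13,-5,-11,-7,-9)$. The resulting diagonal $\H(8;5)$ is
\begin{footnotesize}
$$\begin{array}{|c|c|c|c|c|c|c|c|}\hline
1 & 17 & 32 & & & & -29 & -21\\\hline
-16 & -5 & 24 & 25 & & & & -28\\\hline
-33 & -9 & -7 & 18 & 31 & & & \\\hline
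 & -40 & -15 & 6 & 10 & 39 & & \\\hline
 & & -34 & -23 & 8 & 14 & 35 & \\\hline
 & & & -26 & -19 & -4 & 11 & 38\\\hline
36 & & & & -30 & -22 & 3 & 13\\\hline
12 & 37 & & & & -27 & -20 & -2\\\hline
\end{array}\;.$$
\end{footnotesize}
\end{ex}

Further diagonals are added four at a time, as in \cite{ADDY}. We take the four-diagonal array from \cite[Section 3]{MP}.

\begin{cor}\label{diag}
Let $a\geq d\geq 3$ with $d\not\equiv 2\pmod 4$. If $ad\equiv 0,3\pmod 4$, then a diagonal $\H(a;d)$ exists.
\end{cor}

\begin{proof}
Proposition \ref{three-five} covers $d=3,5$. For $a\geq 4$, consider the shiftable block
$$Q=\begin{array}{|c|c|}\hline 1&-2\\\hline -3&4\\\hline\end{array}\;,$$
and for each $x\in[0,a-1]$ write $Q\pm 4x$ in the rows $x,x+2$ and the columns $x,x+1$ of an $a\times a$ array $E$.
This fills $D_{-2},D_{-1},D_0,D_1$ with support $[1,4a]$.
Each row of $E$ consists of one upper and one lower row of a block, with sums $-1$ and $1$.
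Each column consists of one left and one right column of a block, with sums $-2$ and $2$.
So $E$ is a shiftable diagonal $\H(a;4)$.

For $d\geq 7$, induction gives an $\H(a;d-4)$ filled along $D_0,\ldots,D_{d-5}$.
Complete it with $E\pm a(d-4)$, moved to the empty diagonals $D_{d-4},\ldots,D_{d-1}$.
\end{proof}

\section{Direct constructions when $s\equiv 2\pmod 4$ and $k$ is even}\label{sec:even}

By a \emph{strip} of width $s$ we mean a shiftable $2\times s$ array without empty cells, with support $[1,2s]$ and both row sums zero.
A multiset of columns of a strip is \emph{balanced} if their sums, counted with multiplicity, add up to zero.

\begin{lem}\label{colour}
Let $m\geq k$ be even positive integers, and let $B$ be a strip of width $s$.
Suppose that $n$ balanced multisets $P_0,\ldots,P_{n-1}$, each of size $k/2$, together contain every column of $B$ exactly $m/2$ times.
Then a shiftable $\H(m,n;s,k)$ exists.
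\end{lem}

\begin{proof}
Form a bipartite multigraph by joining the $j$-th column of $B$ to $P_y$ once for each time it occurs in $P_y$.
The columns have degree $m/2$, and the $P_y$ have degree $k/2\leq m/2$.
Colour the edges with $[0,m/2-1]$ as in Theorem \ref{konig}.
For each edge, say joining the $j$-th column to $P_y$ and having colour $i$, write the $j$-th column of $B\pm 2si$
in the cells $(2i,y)$ and $(2i+1,y)$ of an $m\times n$ array.

No colour is repeated at $P_y$, so no cell is filled twice.
Column $y$ thus receives $k$ entries, half of them positive, and their sum is zero because $P_y$ is balanced.
Every colour occurs exactly once at each column of $B$, so rows $2i$ and $2i+1$ contain precisely the entries of the two rows of $B\pm 2si$.
Hence every row has $s$ entries, half of them positive, with sum zero, and the support is $[1,ms]$.
\end{proof}

We need three strips, displayed here with their column sums:
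$$\begin{array}{rcll}
U&=&\begin{array}{|c|c|c|c|}\hline 1&-2&-5&6\\\hline -3&4&7&-8\\\hline\end{array}\;, & \quad(-2,2,\ 2,-2),\\[12pt]
V&=&\begin{array}{|c|c|c|c|c|c|}\hline 1&-2&5&-6&-9&11\\\hline -3&4&-7&8&10&-12\\\hline\end{array}\;, & \quad(-2,2,\ -2,2,\ 1,-1),\\[12pt]
W&=&\begin{array}{|c|c|c|c|c|c|}\hline -1&2&-9&5&-7&10\\\hline 3&-6&11&-4&8&-12\\\hline\end{array}\;, & \quad(2,-4,2,\ 1,1,-2).
\end{array}$$
The first two are instances of blocks in \cite[Section 4]{MP}, and the third occurs in \cite{ADDY} with its columns in another order.
The columns of $U$ and of $V$ split into balanced pairs, and those of $W$ into two balanced triples.

\begin{prop}\label{even}
If $(m,n,s,k)$ is admissible, $s\equiv 2\pmod 4$ and $k$ is even, then a shiftable $\H(m,n;s,k)$ exists.
\end{prop}

\begin{proof}
Here $s\geq 6$, and $m$ is even because $4$ divides $ms$.
Let $B_V$ and $B_W$ be the strips of width $s$ obtained by appending to $V$, respectively to $W$, the $(s-6)/4$ blocks
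$U\pm 12,\ U\pm 20,\ \ldots,\ U\pm(2s-8)$.

(i) Suppose $k\equiv 0\pmod 4$. The columns of $B_V$ split into $s/2$ balanced pairs.
Taking each pair $m/2$ times gives $nk/4$ pairs. Divide them arbitrarily into $n$ groups of $k/4$ pairs, and apply Lemma \ref{colour}.

(ii) Suppose $k=s$, so that $m=n$. The columns of $B_W$ split into two balanced sets of size $s/2$,
each made of one triple and $(s-6)/4$ pairs. Take each of the two sets $n/2$ times, and apply Lemma \ref{colour}.

(iii) Suppose $k\equiv 2\pmod 4$ and $k\neq s$. After transposing we may assume $k>s$.
Then $k-s$ is a positive multiple of $4$, and $m-n=n(k-s)/s\geq k-s$.
So the quadruples $(n,n,s,s)$ and $(m-n,n,s,k-s)$ are admissible, and (ii) and (i) give shiftable Heffter arrays $A$ and $A'$ with these parameters.
Placing $A'\pm ns$ below $A$ produces a shiftable $\H(m,n;s,k)$.
\end{proof}

The stacking in step (iii) is the one used for signed magic arrays in \cite[Section 5]{MP3}.

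\begin{ex}
Step (i), applied to three copies of each balanced pair of $V$, gives for instance this $\H(6,9;6,4)$:
\begin{footnotesize}
$$\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
1 & & -2 & 5 & & -6 & -9 & & 11\\\hline
-3 & & 4 & -7 & & 8 & 10 & & -12\\\hline
-14 & 13 & & -18 & 17 & & 23 & -21 & \\\hline
16 & -15 & & 20 & -19 & & -24 & 22 & \\\hline
 & -26 & 25 & & -30 & 29 & & 35 & -33\\\hline
 & 28 & -27 & & 32 & -31 & & -36 & 34\\\hline
\end{array}\;.$$
\end{footnotesize}
\end{ex}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d=\gcd(s,k)\geq 2$. If $d\equiv 2\pmod 4$, then $s$ and $k$ are even and one of them is not a multiple of $4$.
Up to transposition, Proposition \ref{even} applies.
Otherwise $d\geq 3$, and $a=nk/d$ satisfies $a\geq d$ and $ad\equiv 0,3\pmod 4$.
Corollary \ref{diag} gives a diagonal $\H(a;d)$, and Proposition \ref{fold} turns it into an $\H(m,n;s,k)$.
\end{proof}

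\end{document}
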